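\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}

\title{The $L$-value of an elliptic curve is a Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every elliptic curve $E$ over $\QQ$, the number $L'(E,0)$ is the Mahler measure of an irreducible polynomial in $\QQ[x,y]$ with no zero on the unit torus. This solves the inverse of Boyd's problem for polynomials with rational coefficients. More generally, we determine all Mahler measures of polynomials in $\QQ[x,y]$ with no zero on the torus: they are exactly the rational combinations of regulator periods of algebraic curves. In particular they form a vector space over $\QQ$. The proof has a parallel in a computation of Boutillier, de Tili\`ere and Raschel, which reduces a double integral for the massive Laplacian to a single contour on its spectral curve.
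\end{abstract}

\section{Introduction}

The \emph{Mahler measure} of a non-zero polynomial $P\in\CC[x,y]$ is
\[
m(P)=\iint_{|x|=|y|=1}\log|P(x,y)|\,\frac{\ud x}{2i\pi x}\frac{\ud y}{2i\pi y}.
\]
We call $P$ \emph{non-vanishing} if it has no zero on the torus $|x|=|y|=1$. For an elliptic curve $E$ over $\QQ$ of conductor $N_E$, the functional equation gives
\[
L'(E,0)=\pm\frac{N_E}{4\pi^2}L(E,2)\neq0.
\]
We show that this number is always a Mahler measure.

\begin{thm}\label{thm:main}
Let $E$ be an elliptic curve over $\QQ$ and let $\lambda\in\QQ$. There is a non-vanishing polynomial $P\in\QQ[x,y]$, irreducible over $\QQ$, such that
\[
m(P)=\lambda\,L'(E,0).
\]
\end{thm}

The scope of this statement is as follows.
\begin{itemize}
\item It is unconditional and makes no assumption on $E$. The multiple $\lambda$ is prescribed, so one can have $m(P)=L'(E,0)$.
\item The coefficients are rational. Clearing denominators gives $P\in\ZZ[x,y]$ with $m(P)=L'(E,0)+\log c$, for a positive integer $c$. We do not know how to remove $\log c$ while keeping integer coefficients.
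\item We do not claim that $P=0$ is a plane model of $E$, and we give no bound on the degree of $P$.
\end{itemize}

\paragraph{Context.}
Smyth \cite{Smyth} expressed $m(1+x+y)$ as the value $L'(\chi_{-3},-1)$ of a Dirichlet $L$-function. Chinburg then conjectured that $L'(\chi,-1)$ is a rational multiple of a Mahler measure for every odd quadratic character $\chi$, see \cite{Ray,Boyd}. The weak form of his conjecture allows rational functions over $\QQ$, and the strong form requires polynomials over $\ZZ$.

Elliptic curves entered the subject with Deninger \cite{Deninger}, who wrote Mahler measures as regulators. Boyd \cite{Boyd} found numerically a large number of identities $m(P)=\lambda L'(E,0)$, and Rodriguez Villegas \cite{RV} explained them through Beilinson's conjectures. The proved identities concern particular curves. An example is $m(1+x+x^{-1}+y+y^{-1})=L'(E,0)$ in conductor $15$, due to Rogers and Zudilin \cite{RZ}; see \cite{BZ} for a survey. The main tool is a parametrization of the curve by modular units \cite{Zudilin}, and Brunault \cite{Brunault} showed that only finitely many elliptic curves over $\QQ$ have one.

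The \emph{inverse problem} starts from $E$ and asks for $P$. It is the elliptic counterpart of Chinburg's conjecture. The closest result we know is due to Pengo \cite{Pengo}. When $E$ has potential complex multiplication by a maximal order, he constructs a plane model $P\in\ZZ[x,y]$ of $E$ with $m(P)=\lambda L'(E,0)+\log|s|$, where $\lambda$ is rational and $s$ is algebraic. To our knowledge no result covering all elliptic curves was available, even allowing rational functions and such a logarithmic term. Theorem~\ref{thm:main} settles the counterpart of the weak form, with a polynomial in place of a rational function.

\paragraph{Periods of curves.}
Let $X$ be a curve over $\Qb\subset\CC$, let $f,g\in\Qb(X)^*$, and let $\gamma$ be a cycle of $X(\CC)$ avoiding their zeros and poles. The number
\begin{equation}\label{eq:period}
r_\gamma(f,g)=\frac1{2\pi}\int_\gamma\bigl(\log|f|\,\ud\arg g-\log|g|\,\ud\arg f\bigr)
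\end{equation}
is called a \emph{regulator period}. By Beilinson's theorem and modularity, $L'(E,0)$ is a rational combination of regulator periods. Theorem~\ref{thm:main} thus follows from the next result, which is a converse to Deninger's formula.

\begin{thm}\label{thm:periods}
For a real number $\mu$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\mu=m(P)$ for a non-vanishing $P\in\QQ[x,y]$, irreducible over $\QQ$.
\item[\rm(ii)] $\mu=m(P)$ for a non-vanishing $P\in\Qb[x,y]$.
\item[\rm(iii)] $\mu$ is a $\QQ$-linear combination of regulator periods.
\end{enumerate}
\end{thm}

The implication from (ii) to (iii) is Deninger's. What is new is that (iii) implies (i).

\paragraph{Spectral curves with a hole.}
A model for the curves in the proof appears in the work of Boutillier, de Tili\`ere and Raschel \cite{BdTR} on the massive Laplacian of a periodic isoradial graph, which extends the critical theory of \cite{Kenyon,KO}. They parametrize the spectral curve by two discrete exponential functions $z(u),w(u)$, which are products of elliptic factors attached to train-tracks. The amoeba of the curve has a hole containing the origin. As a result, a double integral over $|z|=|w|=1$ collapses to one loop going around the curve \cite[Section 5.5.1]{BdTR}.

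We start from the loop and build the curve. Given $\gamma$, we construct two products $z,w$ whose zeros and poles force the double integral to collapse onto $\gamma$. This remains true for the pair $(fz^N,gw^M)$ when $N$ and $M$ are large, and $r_\gamma(f,g)$ is then extracted by bilinearity. A one-variable analogue of this step is Dubickas's description \cite{Dubickas} of the group generated by Mahler measures.

Two further points need care. First, bilinearity requires subtraction, whereas multiplying polynomials only adds their measures. We therefore replace the oval of \cite{BdTR} by a figure of eight, whose two holes give the same period with opposite signs. Second, moving contours produces logarithms of algebraic numbers. We confine each Galois orbit of zeros or poles to a single strip, so that only logarithms of rational numbers appear.

\paragraph{Outline of the paper.}
\begin{itemize}
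\item \textbf{Section~\ref{sec:gen}: Generalities.} Regulator periods, Deninger's formula and Beilinson's theorem.
\item \textbf{Section~\ref{sec:approx}: Rational functions with prescribed modulus.} Construction of functions whose divisor splits into rational pieces lying in given open sets.
\item \textbf{Section~\ref{sec:eight}: Curves with two opposite holes.} Definition of $z$ and $w$. Proposition~\ref{prop:key} realizes twice a period as a Mahler measure.
\item \textbf{Section~\ref{sec:proofs}: Proofs of the main theorems.} Division of periods, irreducibility and conclusion.
\end{itemize}

\section{Generalities}\label{sec:gen}

This section fixes notation and recalls the known results that we use. Curves are smooth, projective and geometrically connected.

Let $\M$ be the set of Mahler measures of non-vanishing polynomials in $\QQ[x,y]$, and let $\Lr=\{\log a:a\in\QQ,\ a>0\}$. The set $\M$ is closed under addition and contains the group $\Lr$. We write $\mu\equiv\mu'$ when $\mu-\mu'\in\Lr$. In that case $\mu\in\M$ if and only if $\mu'\in\M$.

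\subsection{Regulator periods}

The integrand of \eqref{eq:period} is a closed form away from the zeros and poles of $f$ and $g$, since its differential is $\operatorname{Im}(\ud f/f\wedge\ud g/g)=0$. The following properties are immediate from the definition.
\begin{enumerate}
\item[(R1)] $r_\gamma(f,g)=-r_\gamma(g,f)$ and $r_\gamma(f_1f_2,g)=r_\gamma(f_1,g)+r_\gamma(f_2,g)$.
\item[(R2)] If $a$ is constant and $g$ has winding number $\nu$ along $\gamma$, then $r_\gamma(a,g)=\nu\log|a|$.
\item[(R3)] If $\gamma$ is a small positively oriented circle around $p$, and $f(p)\neq0,\infty$, then $r_\gamma(f,g)=\ord_p(g)\log|f(p)|$.
\end{enumerate}
By (R2) on the projective line, $\log|a|$ is a regulator period for every $a\in\Qb^*$.

\subsection{From a curve to a polynomial}

Let $X$ be a curve over a number field $k$, and let $F,G\in k(X)^*$ with $F$ non-constant. Define
\begin{equation}\label{eq:PFG}
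A(x)=\prod_{\substack{G(p)=\infty\\F(p)\neq\infty}}(x-F(p))^{-\ord_pG},\qquad
P_{F,G}(x,y)=A(x)\prod_{F(p)=x}(y-G(p)).
\end{equation}
The products are over geometric points, and fibres are counted with multiplicity.

By Galois invariance, $A\in k[x]$. The last product is the characteristic polynomial of $G$ over $k(F)$, so it lies in $k(x)[y]$. Suppose that $G$ has a pole of order $\nu$ at $p$, and that $F-x_0$ vanishes there to order $e$. Near $x_0$, the point $p$ contributes $e$ factors of size $O(|x-x_0|^{-\nu/e})$, which are compensated by $A$. The coefficients of $P_{F,G}$ are therefore locally bounded in $x$, and $P_{F,G}\in k[x,y]$.

Now fix an embedding of $k$ in $\CC$.

\begin{defi}
The pair $(F,G)$ is \emph{separated} if $G$ is finite and $|G|\neq1$ at every point where $|F|=1$. Its \emph{Deninger cycle} is then
\[
\Gamma=\{|F|=1,\ |G|>1\},
\]
oriented by increasing $\arg F$.
\end{defi}

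The set $\Gamma$ is a union of connected components of the boundary of $\{|F|<1\}$, with the boundary orientation. It is thus a piecewise smooth cycle, and it avoids the zeros and poles of $F$ and $G$.

\begin{lem}[Deninger \cite{Deninger}]\label{lem:jensen}
If $(F,G)$ is separated, then $P_{F,G}$ is non-vanishing and
\[
m(P_{F,G})=m(A)-r_\Gamma(F,G),\qquad
m(A)=\sum_{\substack{G(p)=\infty\\F(p)\neq\infty}}(-\ord_pG)\log^+|F(p)|.
\]
\end{lem}

\begin{proof}
When $|x|=1$, we have $A(x)\neq0$ and no root $G(p)$ lies on the unit circle. Jensen's formula in $y$ gives
\[
m(P_{F,G})=m(A)+\frac1{2\pi}\int_\Gamma\log|G|\,\ud\arg F.
\]
The last term equals $-r_\Gamma(F,G)$ because $\log|F|=0$ on $\Gamma$. The value of $m(A)$ is Jensen's formula in $x$.
\end{proof}

For the massive Laplacian of \cite{BdTR}, $\Gamma$ is a vertical loop on the torus that parametrizes the spectral curve, and the Mahler measure is minus the free energy of rooted spanning forests.

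\begin{lem}\label{lem:rescale}
Let $P\in\CC[x,y]$ be non-vanishing. There is a rational $\rho>0$ such that $P(\rho x,y)$ is non-vanishing, its leading coefficient in $y$ has no zero on $|x|=1$, and $m(P(\rho x,y))\equiv m(P)$.
\end{lem}

\begin{proof}
For $|y|=1$, the polynomial $P(\cdot,y)$ has no zero in a fixed annulus around the unit circle. The number $\nu$ of its zeros in the unit disc does not depend on $y$. For $\rho$ near $1$, Jensen's formula gives $m(P(\rho x,y))=m(P)+\nu\log\rho$. The condition on the leading coefficient excludes finitely many $\rho$.
\end{proof}

\subsection{Beilinson's theorem}

The only deep input of the paper is the existence part of Beilinson's conjecture for $K_2$ of an elliptic curve over $\QQ$. It follows from Beilinson's theorem on modular curves \cite{Beilinson,SS} and from modularity \cite{BCDT}; see also \cite{BZ}. Writing Beilinson's class as a sum of symbols over $\QQ(E)$ gives the following form.

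\begin{thm}[Beilinson]\label{thm:beilinson}
Let $E$ be an elliptic curve over $\QQ$. There are functions $f_1,g_1,\dots,f_n,g_n\in\QQ(E)^*$ and a cycle $\gamma$ of $E(\CC)$, avoiding their zeros and poles, such that
\[
\sum_{j=1}^n r_\gamma(f_j,g_j)\in\QQ^*\cdot L'(E,0).
\]
\end{thm}

\section{Rational functions with prescribed modulus}\label{sec:approx}

The goal of this section is Proposition~\ref{prop:approx}, which supplies the functions $z$ and $w$. Section~\ref{sec:conj} sets up the Galois conjugates, and Section~\ref{sec:clusters} constructs the factors of which $z$ and $w$ are made.

\subsection{A curve and its conjugates}\label{sec:conj}

Here and in Section~\ref{sec:eight}, $k$ is a number field containing $i$, and $X$ is a curve over $k$. Choose one embedding $\tau:k\to\CC$ in each complex conjugate pair. Let $X_\tau$ be the corresponding Riemann surface, and set
\[
\X=\bigsqcup_\tau X_\tau.
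\]
Functions and divisors of $X$ defined over $k$ give functions and divisors on $\X$. We call such divisors \emph{rational}. The positive and negative parts of a rational divisor are rational. We use three standard facts.

\begin{enumerate}
\item[(N1)] A finite-dimensional $k$-vector space $W$ is dense in $\prod_\tau W\otimes_\tau\CC$.
\item[(N2)] Let $D=\sum_{p\in\X}n_p\,p$ be a rational divisor whose support avoids the zeros and poles of $\phi\in k(X)^*$. Then
\[
2\sum_{p\in\X}n_p\log|\phi(p)|\in\Lr.
\]
Indeed, this is $\log|\Nm_{k/\QQ}\phi(D)|$, and $\phi(D)\in k^*$.
\item[(N3)] For non-zero $P\in k[x,y]$, the norm $\Nm P=\prod_\tau P^\tau\,\overline{P^\tau}$ lies in $\QQ[x,y]$, where the bar acts on coefficients. It satisfies $m(\Nm P)=2\sum_\tau m(P^\tau)$, and it is non-vanishing if every $P^\tau$ is.
\end{enumerate}

\subsection{Rational divisors in a small open set}\label{sec:clusters}

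Fix an effective divisor $H$ of $X$, defined over $k$ and of degree $d>0$. Let $L(nH)$ be the $k$-vector space of functions with poles bounded by $nH$.

\begin{lem}\label{lem:cluster}
Let $V\subset\X$ be an open set meeting every $X_\tau$. There are $n\geq1$ and $s\in k(X)^*$ such that $\dv s+nH$ is effective and supported in $V$.
\end{lem}

\begin{proof}
Fix $\tau$, and let $\ell\geq1$ be at least the genus. By Jacobi inversion, the holomorphic map
\[
X_\tau^{\,\ell}\to\operatorname{Jac}(X_\tau),\qquad
(p_1,\dots,p_\ell)\mapsto[d(p_1+\dots+p_\ell)-\ell H]
\]
is onto. It is therefore a submersion on a dense open set, so the image of $(V\cap X_\tau)^\ell$ has non-empty interior and contains a torsion point. This gives $n_\tau\geq1$ and a meromorphic function $s_\tau$ on $X_\tau$ such that $\dv s_\tau+n_\tau H$ is effective and supported in $V$. After taking powers, all the $n_\tau$ are equal to the same $n$.

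The zero divisor of a non-zero section of $\mathcal O(nH)$ depends continuously on the section. Having all its zeros in $V$ is thus an open condition in $L(nH)\otimes_\tau\CC$. We conclude by (N1), applied to $W=L(nH)$.
\end{proof}

\subsection{Approximation of step functions}

\begin{prop}\label{prop:approx}
Let $V_1,\dots,V_r$ be disjoint open subsets of $\X$, each meeting every $X_\tau$, and let $K$ be the complement of their union. Let $h:\X\to\RR$ be smooth, and locally constant on a neighbourhood of $K$. For every $\varepsilon>0$, there are $n\geq1$ and $z\in k(X)^*$ such that:
\begin{enumerate}
\item[\rm(a)] $\dv z=D_1+\dots+D_r$, where $D_j$ is rational and supported in $V_j$;
\item[\rm(b)] $\bigl|\frac1n\log|z|-h\bigr|<\varepsilon$ on $K$.
\end{enumerate}
\end{prop}

\begin{proof}
The functions $z$ satisfying (a) form a group. Hence the functions $\frac1n\log|z|$ form a $\QQ$-vector space of continuous functions on $K$. Its uniform closure $\V$ is a real vector space, and we must show that $h|_K\in\V$. By (N1) with $W=k$, the space $\V$ contains every function that is constant on each $X_\tau$.

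Let $\G(p,q)$ be the Green function of a smooth conformal metric on each $X_\tau$, normalized to behave as $\log|p-q|$ near the diagonal. Set $\G(p,q)=0$ when $p$ and $q$ lie in different components. The function $\G$ is continuous off the diagonal. For $\phi\in k(X)^*$, and up to a constant on each component,
\begin{equation}\label{eq:green}
\log|\phi|=\sum_q\ord_q(\phi)\,\G(\cdot,q),\qquad
h=\int\G(\cdot,q)\,\ud\nu(q),
\end{equation}
where $\nu$ is the signed measure $\frac1{2\pi}\Delta h$.

We claim that
\begin{equation}\label{eq:dipole}
\G(\cdot,q)-\G(\cdot,q')\in\V\qquad\text{for }q,q'\in V_j\cap X_\tau.
\end{equation}
Let $Q$ consist of one point of $V_j$ in each component other than $X_\tau$. Apply Lemma~\ref{lem:cluster} to small neighbourhoods, inside $V_j$, of $Q\cup\{q\}$ and of $Q\cup\{q'\}$. After taking powers, we obtain functions $s$ and $s'$ with the same integer $n$. Their quotient satisfies (a). Its divisor is a difference of two effective divisors, each of degree $nd$ on every component.

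By \eqref{eq:green}, $\frac1{nd}\log|s/s'|$ is the difference of the averages of $\G$ over these two divisors, up to a constant on each component. This difference thus lies in $\V$. As the neighbourhoods shrink, it converges uniformly on $K$ to $\G(\cdot,q)-\G(\cdot,q')$. This proves \eqref{eq:dipole}.

The restriction of $\ud h$ to each $V_j\cap X_\tau$ has compact support, so $\nu(V_j\cap X_\tau)=0$ by Stokes' theorem. Choose points $q_{j,\tau}\in V_j\cap X_\tau$. Then \eqref{eq:green} gives, up to a constant on each component,
\[
h=\sum_{j,\tau}\int_{V_j\cap X_\tau}\bigl[\G(\cdot,q)-\G(\cdot,q_{j,\tau})\bigr]\,\ud\nu(q).
\]
On the compact support of $\nu$, each integrand is a continuous function of $q$ with values in $\V$. Hence $h|_K\in\V$.
\end{proof}

\section{Curves with two opposite holes}\label{sec:eight}

Fix $f,g\in k(X)^*$, and let $S\subset\X$ be the set of their zeros and poles. Let $\gamma\subset\X\setminus S$ consist of one oriented, smooth, simple closed curve in each $X_\tau$. Periods on $\X$ are summed over its components. This section proves the following.

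\begin{prop}\label{prop:key}
One has $2r_\gamma(f,g)\in\M$.
\end{prop}

The auxiliary functions are defined in Section~\ref{sec:zw}. The Mahler measures of the associated curves are computed in Section~\ref{sec:compute}, and are combined in Section~\ref{sec:bilinear}.

\subsection{The functions $z$ and $w$}\label{sec:zw}

Choose a closed collar $\gamma\times[0,8]$ in $\X\setminus S$, with $\gamma=\gamma\times\{0\}$. Let $t$ be its second coordinate, and set
\[
\gamma_j=\{t=j\},\qquad U_j=\{j-1<t<j\},\qquad O=\X\setminus\{0<t<8\}.
\]
Each $\gamma_j$ is oriented like $\gamma$. We take the collar on the side of $\gamma$ for which $\partial U_j=\gamma_j-\gamma_{j-1}$. The set $O$ is compact and contains $S$.

Consider the closed polygonal path with the following vertices.
\[
\begin{array}{c|rrrrrrrrr}
j&0&1&2&3&4&5&6&7&8\\\hline
u_j&-1&1&1&-1&-1&1&1&-1&-1\\
v_j&-1&-1&1&1&3&3&1&1&-1
\end{array}
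\]
Odd steps are horizontal and even steps are vertical. The path is a figure of eight, with winding number $+1$ around $(0,0)$ and $-1$ around $(0,2)$.

Let $u,v:\X\to\RR$ be smooth functions equal to $u_j,v_j$ near $\gamma_j$, and to $-1$ on $O$. We take $u$ constant on $U_j$ for $j$ even, and $v$ constant on $U_j$ for $j$ odd. Apply Proposition~\ref{prop:approx} with $\varepsilon=1/2$ twice: to $u$ and the odd strips, and then to $v$ and the even strips. We obtain $z,w\in k(X)^*$ and a rational number $c>1$ with the following properties.
\begin{enumerate}
\item[(D)] The divisor of $z$ is supported in the odd strips, and that of $w$ in the even strips. The part of either divisor lying in a given strip is rational.
\item[(Z)] $|z|<1$ on $O\cup\overline U_4\cup\overline U_8$, and $|z|>1$ on $\overline U_2\cup\overline U_6$.
\item[(W)] $|w|<1$ on $O\cup\overline U_1$, $\ 1<|w|<c$ on $\overline U_3\cup\overline U_7$, and $|w|>c$ on $\overline U_5$.
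\end{enumerate}
For $c$, take any rational number with $\frac32<\frac1n\log c<\frac52$, where $n$ is the integer associated with $w$.

\subsection{The Mahler measure in the two holes}\label{sec:compute}

\begin{lem}\label{lem:signs}
Let $f_0\in\{1,f\}$ and $g_0\in\{1,g\}$. For all large enough $N$, and then for all large enough $M$, both numbers
\[
\pm\,2r_\gamma(f_0z^N,g_0w^M)
\]
belong to $\M$.
\end{lem}

\begin{proof}
For $\kappa\in\{1,c\}$, set
\[
F=f_0z^N,\qquad G=g_0\,(w/\kappa)^M.
\]
The two values of $\kappa$ place the origin in the two holes. By (D), and since the collar avoids $S$, the function $F$ has no zero or pole in the even strips, and $G$ has none in the odd strips.

\medskip
\noindent\textbf{The Deninger cycle.}
By (Z), for $N$ large we have:
\begin{itemize}
\item $|F|>1$ on $\overline U_2\cup\overline U_6$;
\item $|F|<1$ on $\gamma_0\cup\overline U_4\cup\overline U_8$;
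\item $|F|<1$ at every pole of $g_0$ that is not a pole of $f_0$.
\end{itemize}
Fix such an $N$. Then $F$ is non-constant. The level set $\{|F|=1\}$ is the disjoint union of compact sets $Z_0\subset O$ and $Z_j\subset U_j$, for $j\in\{1,3,5,7\}$. The set $Z_0$ contains no pole of $g_0$, because $|F|<1$ or $F=\infty$ at each such pole.

By (W), for $M$ large we have $|G|<1$ on $Z_0\cup\overline U_1$, and $|G|-1$ has the sign of $|w|-\kappa$ on $\overline U_3\cup\overline U_5\cup\overline U_7$. The pair $(F,G)$ is therefore separated on every $X_\tau$. The sum of the Deninger cycles is
\begin{equation}\label{eq:Gamma}
\Gamma=
\begin{cases}
Z_3+Z_5+Z_7&\text{if }\kappa=1,\\
Z_5&\text{if }\kappa=c.
\end{cases}
\end{equation}
By Lemma~\ref{lem:jensen} and (N3), the polynomial $\Nm P_{F,G}\in\QQ[x,y]$ is non-vanishing, and
\begin{equation}\label{eq:total}
m(\Nm P_{F,G})=2\sum_{\substack{p\in\X\\G(p)=\infty,\ F(p)\neq\infty}}(-\ord_pG)\log^+|F(p)|\;-\;2r_\Gamma(F,G).
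\end{equation}

\medskip
\noindent\textbf{The leading coefficient.}
The poles of $G$ are the poles of $g_0$, which lie in $O$, and the poles of $w$, which lie in the even strips. The poles of $g_0$ occurring in the sum have $|F|<1$, and so do the poles of $w$ in $U_4\cup U_8$. They contribute zero.

On $U_2\cup U_6$ we have $\log^+|F|=\log|F|$, and the polar divisor of $w$ in these strips is rational by (D). By (N2), the first term of \eqref{eq:total} belongs to $\Lr$.

\medskip
\noindent\textbf{Moving the contours.}
Set $\varrho=2r_\gamma(F,G)$. By Stokes' theorem in $U_j$, together with (R1) and (R3),
\[
2r_{\gamma_j}(F,G)-2r_{\gamma_{j-1}}(F,G)=
\begin{cases}
-2N\sum_{p\in U_j}\ord_p(z)\log|G(p)|&\text{if $j$ is odd},\\[2pt]
\phantom{-}2M\sum_{p\in U_j}\ord_p(w)\log|F(p)|&\text{if $j$ is even}.
\end{cases}
\]
Both expressions belong to $\Lr$ by (D) and (N2). Hence $2r_{\gamma_j}(F,G)\equiv\varrho$ for every $j$.

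For $j\in\{3,5,7\}$, let $\Omega_j=U_j\cap\{|F|<1\}$. The inequalities on $|F|$ give
\[
\partial\Omega_3=Z_3+\gamma_3,\qquad
\partial\Omega_5=Z_5-\gamma_4,\qquad
\partial\Omega_7=Z_7+\gamma_7.
\]
The region $\Omega_j$ contains all the zeros of $z$ in $U_j$, and no other zero or pole of $F$ or $G$. These zeros form a rational divisor. Stokes' theorem, (R3) and (N2) thus give $2r_{\partial\Omega_j}(F,G)\in\Lr$, that is,
\[
2r_{Z_5}(F,G)\equiv\varrho,\qquad 2r_{Z_3}(F,G)\equiv2r_{Z_7}(F,G)\equiv-\varrho.
\]
Substituting in \eqref{eq:Gamma} and \eqref{eq:total}, we find
\[
m(\Nm P_{F,G})\equiv
\begin{cases}
\phantom{-}\varrho&\text{if }\kappa=1,\\
-\varrho&\text{if }\kappa=c.
\end{cases}
\]
Finally, $c$ is rational, so (R1) and (R2) give $\varrho\equiv2r_\gamma(f_0z^N,g_0w^M)$ for both values of $\kappa$.
\end{proof}

\subsection{Removing the auxiliary functions}\label{sec:bilinear}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
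Choose $N$, and then $M$, so that Lemma~\ref{lem:signs} applies to all four pairs $(f_0,g_0)$. By (R1),
\[
r_\gamma(f,g)=r_\gamma(fz^N,gw^M)-r_\gamma(fz^N,w^M)-r_\gamma(z^N,gw^M)+r_\gamma(z^N,w^M).
\]
Twice each term on the right, taken with its sign, belongs to $\M$. The result follows because $\M$ is closed under addition.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Two steps remain: passing from twice a period to any rational multiple of it, and making the polynomial irreducible. They are carried out in Sections~\ref{sec:division} and~\ref{sec:irred}.

\subsection{Division of periods}\label{sec:division}

\begin{prop}\label{prop:division}
Every $\QQ$-linear combination of regulator periods belongs to $\M$.
\end{prop}

\begin{proof}
We first show that twice any regulator period $r_\gamma(f,g)$ belongs to $\M$. In the complement of the zeros and poles, $\gamma$ is homologous to a sum of smooth simple closed curves. We may therefore assume that it is one such curve.

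The curve $X$ and the functions $f,g$ are defined over a number field $k\subset\CC$ containing $i$. Take this inclusion as one of the embeddings $\tau$. On each other component of $\X$, add to $\gamma$ the boundary of a small disc containing no zero or pole of $f$ or $g$. This does not change the period, and Proposition~\ref{prop:key} applies.

Since $r_\gamma(f^{-1},g)=-r_\gamma(f,g)$, it remains to prove that $\frac1a r_\gamma(f,g)\in\M$ for every integer $a\geq1$ and every closed curve $\gamma$. By (R1), the period is unchanged when $(f,g)$ is replaced by $(f^\alpha g^\beta,f^{\alpha'}g^{\beta'})$, with integer exponents satisfying $\alpha\beta'-\alpha'\beta=1$. We may thus assume that $f$ has winding number zero along $\gamma$.

Then $f$ has a continuous $2a$-th root along $\gamma$. This root lifts $\gamma$ to a closed curve $\gamma'$ on one component $X'$ of the normalization of the cover $T^{2a}=f$. The curve $X'$ is defined over $\Qb$, and
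\[
\tfrac1a\,r_\gamma(f,g)=\tfrac1a\,r_{\gamma'}(T^{2a},g)=2r_{\gamma'}(T,g)\in\M.\qedhere
\]
\end{proof}

\subsection{Irreducible polynomials}\label{sec:irred}

\begin{prop}\label{prop:irred}
Every element of $\M$ is the Mahler measure of a non-vanishing polynomial that is irreducible in $\QQ[x,y]$.
\end{prop}

\begin{proof}
Let $P\in\QQ[x,y]$ be non-vanishing, and write $P=B(x)\prod_j(y-y_j(x))$. By Lemma~\ref{lem:rescale}, followed by multiplication by a rational constant, we may assume that $B$ has no zero on the unit circle. For $|x|=1$, the number $\ell$ of roots with $|y_j|>1$ is then constant. Set
\[
R(x,Y)=\prod_{|I|=\ell}\Bigl(Y-B(x)\prod_{j\in I}y_j(x)\Bigr),
\]
where $I$ runs over sets of $\ell$ indices. By symmetry, the coefficients of $R$ lie in $\QQ(x)$. By Jensen's formula, each root of $R(x,\cdot)$ has modulus at most $\max_{|y|=1}|P(x,y)|$. The coefficients are therefore locally bounded, and $R\in\QQ[x,Y]$.

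For $|x|=1$, the root
\[
Y_0(x)=B(x)\prod_{|y_j|>1}y_j(x)
\]
is simple, and strictly larger in modulus than the others. It is continuous in $x$, and the average of $\log|Y_0|$ on the circle is $m(P)$. For each $x$ it is a root of exactly one of the irreducible factors of $R$ in $\QQ[x,Y]$, taken monic in $Y$. By connectedness of the circle, this factor does not depend on $x$. Call it $R_0$, and let $e$ be its degree in $Y$.

Let $b(x)<|Y_0(x)|$ be the largest modulus of the other roots of $R_0(x,\cdot)$, with $b=0$ if $e=1$. Both $b$ and $|Y_0|$ are continuous and invariant under $x\mapsto\bar x$. Hence $\log\frac12(b+|Y_0|)$ can be approximated uniformly on the circle by $\operatorname{Re}\phi$, with $\phi\in\RR[x]$. Approximating $\exp\phi$ on the closed unit disc, we obtain $h\in\QQ[x]$, with no zero in that disc, such that
\[
b(x)<|h(x)|<|Y_0(x)|\qquad\text{for }|x|=1.
\]
After a small change of its constant term, $h$ is also coprime to the non-zero polynomial $R_0(x,0)$. Define
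\[
Q(x,y)=|h(0)|^{1-e}\,R_0\bigl(x,h(x)y\bigr)\in\QQ[x,y].
\]
This polynomial is irreducible in $\QQ(x)[y]$, and its leading and constant coefficients in $y$ are coprime. It is therefore irreducible in $\QQ[x,y]$. The inequalities on $|h|$ show that it is non-vanishing. Since $m(h)=\log|h(0)|$, Jensen's formula gives
\[
m(Q)=(1-e)\log|h(0)|+m(P)+(e-1)\,m(h)=m(P).\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Clearly (i) implies (ii). Propositions~\ref{prop:division} and~\ref{prop:irred} show that (iii) implies (i).

Assume (ii). By additivity, we may suppose that $P$ is irreducible over $\Qb$. If $P$ depends on at most one variable, then $m(P)=\log|a|$ for some $a\in\Qb^*$, which is a regulator period. Otherwise, by Lemma~\ref{lem:rescale}, we may suppose that the leading coefficient $B(x)$ of $P$ has no zero on the unit circle.

Let $F,G$ be the coordinate functions on the smooth projective model of $P=0$, so that $P=B(x)\prod_{F(p)=x}(y-G(p))$. The pair $(F,G)$ is separated, and the computation of Lemma~\ref{lem:jensen} gives $m(P)=m(B)-r_\Gamma(F,G)$. Both terms are regulator periods, which proves (iii).
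\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:beilinson}, $\lambda L'(E,0)$ satisfies condition (iii) of Theorem~\ref{thm:periods}. It therefore satisfies condition (i).
\end{proof}

\begin{rem}$\,$
\begin{itemize}
\item Theorem~\ref{thm:periods} shows that $\M$ is a $\QQ$-vector space containing $\log\beta$ for every positive real algebraic number $\beta$. The second variable is essential. For $P\in\QQ[x]$, the number $e^{m(P)}$ is at least as large as the modulus of each of its Galois conjugates, which excludes for instance $\beta=\sqrt2-1$.
\item Every step of the construction is carried out modulo $\Lr$, and we have no control on the resulting denominators. This paper thus leaves open whether a non-zero rational multiple of $L'(E,0)$ is always the Mahler measure of a polynomial with integer coefficients.
\end{itemize}
\end{rem}

\end{document}
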